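\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{openproblem}{Open problem}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ai}{Ai}
\title[The Laugesen--Siudeja functional]
{The Laugesen--Siudeja Functional: A Sharp Second Term, Higher Dimensions, and Existence of a Maximizer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We strengthen the inequality $\lambda_1A^3/I>9\pi^2/2$ for convex planar
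domains by a second term. Its coefficient is given by the first zero of the
Airy function and is optimal. A sharp two-term bound of the same kind holds
for $\lambda_1^{d-1}V^3/I$ in every dimension $d$. In $\R^3$ we show that the
infimum of this quantity is $\frac{80}{27}\pi^2j_{0,1}^4$, approached by thin
circular cones. In high dimensions the infimum is smaller than the cone value
and is attained. At the upper end, we prove that $\lambda_1A^3/I$ has a
maximizer among convex planar domains and that the maximum lies between
$12.14\pi^2$ and $16.28\pi^2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\mathcal C_d$ denote the family of nonempty bounded convex open sets in
$\R^d$, $d\geq2$, and let $\lambda_1(\Omega)$ be the first Dirichlet eigenvalue
of $\Omega\in\mathcal C_d$. The volume, centroid, covariance matrix, and polar
moment of inertia of $\Omega$ are
\[
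 V=|\Omega|,\qquad c=\frac1V\int_\Omega x\dd x,\qquad
 C=\frac1V\int_\Omega(x-c)(x-c)^T\dd x,\qquad I=V\tr C.
\]
We study the scale-invariant functional
\[
 Q_d(\Omega)=\lambda_1(\Omega)^{d-1}\,\frac{V^3}{I}.
\]
In the plane we write $A$ for $V$ and $Q$ for $Q_2$.

That $Q$ stays between two positive constants on $\mathcal C_2$ goes back to
P\'olya and Szeg\H{o}~\cite{PS}. Laugesen and Siudeja~\cite{LS} proved that
$Q\leq12\pi^2$ for triangles and parallelograms, with equality for equilateral
triangles and rectangles, and they proposed the following range.

\begin{conjecture}[Laugesen--Siudeja, {\cite[Conjecture~4.1]{LS}}]
If $\Omega\in\mathcal C_2$, then $\frac92\pi^2<Q(\Omega)\leq12\pi^2$.
\end{conjecture}

Ji~\cite{Ji1} recently proved the left inequality, with an explicit gap for
quadrilaterals. He disproved the right one with a trapezoid for which his
estimates give $12.04\pi^2<Q<12.10\pi^2$. He then asked for the supremum of
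$Q$, whether it is attained, and what the maximizers are.

In a second paper~\cite{Ji2}, Ji observed that $\lambda_1V^{1+4/d}/I$ has
infimum zero when $d\geq3$, and replaced $I$ by an expression in $\tr C^{-1}$
and $\det C$. He obtained the sharp lower bound for that functional on
simplices, and on all of $\mathcal C_d$ assuming the simplex inequality for
isotropic constants announced in~\cite{OpenAI}. The functional $Q_d$ keeps the
moment of inertia itself, and none of our results depends on~\cite{OpenAI}.

Our first theorem answers the attainment question. It also improves Ji's
example and gives an explicit upper bound, although it does not identify the
maximum. Here $j_{\nu,1}$ is the first positive zero of $J_\nu$.

\begin{theorem}\label{thm:max}
The functional $Q$ attains its supremum on $\mathcal C_2$, and
\begin{equation}\label{eq:window}
 12.14\,\pi^2<\frac{226981}{224320}\cdot12\pi^2\leq\max_{\mathcal C_2}Q
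 \leq\frac{250}{9}j_{0,1}^2<16.28\,\pi^2.
\end{equation}
Every maximizer lies in the disk of radius $\sqrt{3I/A}$ about its centroid.
\end{theorem}

For the lower end, let $-\alpha=-2.3381\ldots$ be the largest zero of the Airy
function $\Ai$.

\begin{theorem}\label{thm:plane}
Let $\Omega\in\mathcal C_2$ and $\eps=\pi/(\lambda_1A)$. Then
\begin{equation}\label{eq:plane}
 \frac{9\pi^2}{2Q(\Omega)}<1-\alpha\eps^{2/3}+4\eps<1.
\end{equation}
The coefficient $\alpha$ cannot be increased, whatever constant replaces $4$.
\end{theorem}

Thus \eqref{eq:plane} improves Ji's inequality on every convex domain.
Multiplying it by $\lambda_1$ and inserting $\lambda_1>9\pi^2I/(2A^3)$ in the
Airy term gives a bound in geometric quantities alone:
\[
 \lambda_1>\frac{9\pi^2}{2}\frac{I}{A^3}
 +\alpha\left(\frac{9\pi^4}{2}\frac{I}{A^5}\right)^{1/3}-\frac{4\pi}{A}.
\]

In general dimension, let $\B^n$ be the unit ball of $\R^n$, let $\omega_n$ be
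its volume, and put
\begin{equation}\label{eq:constants}
 \Lambda_n=\lambda_1(\B^n)\,\omega_n^{2/n},\qquad
 \kappa_d=\frac{(d+1)^2(d+2)}{d^3}\Lambda_{d-1}^{d-1},\qquad
 \eps(\Omega)=\frac{\Lambda_{d-1}^{(d-1)/2}}{V\lambda_1^{d/2}}.
\end{equation}
For $d=2$ this gives $\kappa_2=9\pi^2/2$ and the $\eps$ of
Theorem~\ref{thm:plane}.

\begin{theorem}\label{thm:general}
For each $d\geq2$ there is a constant $M_d$ such that every
$\Omega\in\mathcal C_d$ satisfies
\begin{equation}\label{eq:general}
 \frac{\kappa_d}{Q_d(\Omega)}\leq
 1-(d-1)\,\alpha\left(\frac{2\eps}{d}\right)^{2/3}+M_d\,\eps,
 \qquad \eps=\eps(\Omega).
\end{equation}
Along thin circular cones, $\eps\to0$ and the two sides differ by $O(\eps)$.
\end{theorem}

Whether the cones determine the infimum depends on the dimension.

\begin{theorem}\label{thm:inf}
Every $\Omega\in\mathcal C_3$ satisfies
\begin{equation}\label{eq:three}
 \lambda_1(\Omega)^2\,\frac{V^3}{I}>\kappa_3=\frac{80}{27}\pi^2j_{0,1}^4,
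\end{equation}
and this constant is optimal. For all sufficiently large $d$, the infimum of
$Q_d$ on $\mathcal C_d$ is smaller than $\kappa_d$ and is attained.
\end{theorem}

\subsection{Proof strategy}

At the upper end, cutting the corners off an equilateral triangle increases
both $\lambda_1$ and $A^3/I$. Collapsing domains satisfy $\limsup Q\leq12\pi^2$,
so maximizing sequences are compact. An inscribed ellipse gives the explicit
upper bound.

For the lower bounds we slice $\Omega$ by parallel hyperplanes. This leads to a
one-dimensional Schr\"odinger operator, as in the work of Grieser and
Jerison~\cite{GJ}. Airy terms are known in the asymptotics of particular thin
families~\cite{Freitas,FrS}, but we need an estimate that is uniform over
$\mathcal C_d$. We show that a section whose Faber--Krahn bound is at most
$\lambda_1$ can be found with a definite fraction of the volume on each side.
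The proof uses Hersch's vector field method~\cite{Hersch}, with volume as the
coordinate on one side of the section. Such a section bounds the variance in
the slicing direction. In $\R^3$ we apply this bound to three linear images of
$\Omega$ and add the results in pairs.

We use the following published facts. The Faber--Krahn inequality states that
$\lambda_1(D)\geq\Lambda_n|D|^{-2/n}$ for bounded open $D\subset\R^n$. It gives
\begin{equation}\label{eq:epsmax}
 \eps\leq j_{0,1}^{-2}<0.173\quad(d=2),\qquad
 \eps\leq\frac{3j_{0,1}^2}{4\pi^3}<0.14\quad(d=3).
\end{equation}
The quantities $\lambda_1$, $V$, $I$ are continuous under Hausdorff convergence
of convex bodies to a body with nonempty interior; see~\cite{Henrot} for
$\lambda_1$. Kannan, Lov\'asz, and Simonovits~\cite[Theorem~4.1]{KLS} proved that
\begin{equation}\label{eq:KLS}
 \sqrt{(d+2)/d}\;C^{1/2}\B^d\subset\Omega-c\subset\sqrt{d(d+2)}\;C^{1/2}\B^d.
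\end{equation}
Finally, the random-triangle inequality of Campi, Colesanti, and
Gronchi~\cite{CCG}, in the form used in~\cite{Ji1}, states that
\begin{equation}\label{eq:CCG}
 \det C\leq A^2/108\qquad(\Omega\in\mathcal C_2).
\end{equation}

\section{The truncated triangle and an inscribed ellipse}

\begin{lemma}\label{lem:hexagon}
Remove from each corner of an equilateral triangle $T$ the equilateral triangle
whose side is one eighth of that of $T$. The remaining hexagon $\Omega_*$
satisfies $Q(\Omega_*)\geq\frac{226981}{224320}\cdot12\pi^2$.
\end{lemma}
\begin{proof}
The circumradius $R$ of $T$ satisfies $R^2=4I(T)/A(T)$. Each corner has area
$A(T)/64$, and its centroid is at distance $7R/8$ from the center of $T$. Its
moment about that center is therefore
\[
 \frac{I(T)}{8^4}+\frac{A(T)}{64}\cdot\frac{49R^2}{64}=\frac{197}{4096}I(T).
\]
Hence $A(\Omega_*)=\frac{61}{64}A(T)$ and $I(\Omega_*)=\frac{3505}{4096}I(T)$.
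Since $\lambda_1(\Omega_*)\geq\lambda_1(T)$ and $Q(T)=12\pi^2$, the claim follows
from $(61/64)^3\cdot4096/3505=226981/224320$.
\end{proof}

\begin{lemma}\label{lem:ellipse}
Every $\Omega\in\mathcal C_2$ contains the ellipse $c+\rho\,C^{1/2}\B^2$, where
$\rho^2=9A^2/(500\det C)$. Consequently $Q(\Omega)\leq250j_{0,1}^2/9$.
\end{lemma}
\begin{proof}
The first assertion is affine invariant, so let $C$ be the identity. Take any
supporting line, and choose coordinates in which it is $\{x=0\}$ and
$\Omega\subset\{x>0\}$. Let $f$ be the density of $x$ under the uniform
distribution on $\Omega$. Its mean $a$ is the distance from $c$ to the line.
The vertical chord at $x$ has length $Af(x)$, so
\[
 1=\Var(y)\geq\frac{A^2}{12}\int f^3.
\]
With $b=5a/2$, H\"older's inequality gives
\[
 \frac{3a}2=\int(b-x)f\dd x
 \leq\Bigl(\int_0^b(b-x)^{3/2}\dd x\Bigr)^{2/3}\Bigl(\int f^3\Bigr)^{1/3},
\]
that is, $a^2\int f^3\geq27/125$. Therefore $a^2\geq9A^2/500$, which proves the
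inclusion.

For general $C$, transplant the first eigenfunction of the disk linearly to the
ellipse. This gives
\[
 \lambda_1(\Omega)\leq\frac{j_{0,1}^2}{2\rho^2}\tr C^{-1}
 =\frac{250j_{0,1}^2}{9}\,\frac{\tr C}{A^2}
 =\frac{250j_{0,1}^2}{9}\,\frac{I}{A^3}.\qedhere
\]
\end{proof}

\section{Existence of a maximizer}

\begin{lemma}\label{lem:thin}
If $\Omega\in\mathcal C_2$ has diameter one and $0<\delta<1$, then
\[
 Q(\Omega)\leq12\pi^2\left(\frac1{(1-\delta)^2}+\frac{64A^2}{\delta^2}\right).
\]
\end{lemma}
\begin{proof}
Place a diameter on $[0,1]\times\{0\}$, so that $\Omega\subset(0,1)\times\R$.
Let $H$ be the length of a longest vertical chord of $\overline\Omega$. This
chord meets the diameter, and one end of the diameter is at distance at least
$1/2$ from it. The triangle spanned by the chord and that end has area at least
$H/4$, so $H\leq4A$. It also contains a rectangle with sides $\delta/2$ and
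$(1-\delta)H$. Hence
\[
 \lambda_1\leq\pi^2\left(\frac4{\delta^2}+\frac1{(1-\delta)^2H^2}\right).
\]
The density of $x$ is at most $H/A$, and among such densities the uniform one
has the least variance. Thus $I/A\geq A^2/(12H^2)$, or $Q\leq12H^2\lambda_1$.
The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Lemmas~\ref{lem:hexagon} and~\ref{lem:ellipse} give \eqref{eq:window} for the
supremum. Take a maximizing sequence with diameter one and centroid zero, and
fix $\delta$ with $12(1-\delta)^{-2}<12.1$. By Lemma~\ref{lem:thin}, the areas
stay away from zero. Blaschke's selection theorem gives a subsequence
converging to a convex body with nonempty interior. By continuity, the interior
of this body is a maximizer.

Let $\Omega$ be a maximizer and let $r^2>3I/A$. Suppose that the part of
$\Omega$ outside the disk $\{|x-c|<r\}$ has area $m>0$. The part $\Omega'$
inside the disk is convex and satisfies $\lambda_1(\Omega')\geq\lambda_1(\Omega)$.
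Moreover,
\[
 \frac{I(\Omega')}{I}\leq1-\frac{r^2m}{I}<1-\frac{3m}{A}
 \leq\frac{A(\Omega')^3}{A^3}.
\]
Then $Q(\Omega')>Q(\Omega)$, a contradiction. Letting $r^2$ decrease to $3I/A$
proves the last assertion.
\end{proof}

\section{The variance of a projection}

From now on $k=d-1$. Let $f$ be a probability density that is positive exactly
on a bounded interval $(x_0,x_1)$, with $f^{1/k}$ concave there. By the
Brunn--Minkowski inequality, every one-dimensional projection of the uniform
distribution on $\Omega\in\mathcal C_d$ has such a density. Write $F$ for the
distribution function and $J=f\circ F^{-1}$.

The concavity statement below is known; see~\cite[Lemma~2.2]{Bobkov}. The
variance bound is a version, at a prescribed quantile, of Fradelizi's bound in
terms of $\max f$~\cite{Fradelizi}.

\begin{lemma}\label{lem:variance}
The function $G=J^{d/k}$ is concave on $(0,1)$, and for $0<t<1$,
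\begin{equation}\label{eq:variance}
 J(t)^2\Var(f)\leq\frac{d^3}{(d+1)^2(d+2)}\left(1-\frac{2k}{d}\,t(1-t)\right).
\end{equation}
\end{lemma}
\begin{proof}
Put $r=f^{1/k}$. Then $G\circ F=r^d$, so $G'\circ F=d\cdot r'$ almost
everywhere. This is nonincreasing, and $G$ is concave.

Rescale so that $J(t)=d$. Since $G$ is concave and positive,
\[
 J(s)\geq J_*(s):=d\,\min\left\{\frac st,\frac{1-s}{1-t}\right\}^{k/d}.
\]
The function $J_*$ corresponds to the density
$f_*(x)=d\min\{x/t,(1-x)/(1-t)\}^k$ on $(0,1)$. The formula
\[
 \Var(f)=\frac12\int_0^1\!\!\int_0^1
 \left(\int_{s}^{s'}\frac{\dd v}{J(v)}\right)^2\dd s\dd s'
\]
shows that $\Var(f)\leq\Var(f_*)$. Integration gives
\[
 \int(x-t)f_*=\frac{1-2t}{d+1},\qquad
 \int(x-t)^2f_*=\frac{2-6t(1-t)}{(d+1)(d+2)}.
\]
Hence $\Var(f_*)=\bigl(d-2kt(1-t)\bigr)/\bigl((d+1)^2(d+2)\bigr)$, which gives
\eqref{eq:variance}.
\end{proof}

\section{The Airy comparison}

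\begin{lemma}\label{lem:airy}
For $s>-\alpha$, the function $w=-\Ai'/\Ai$ satisfies
\[
 w'(s)=w(s)^2-s,\qquad 0<w'(s)\leq\frac1{(s+\alpha)^2}+\frac\alpha3.
\]
\end{lemma}
\begin{proof}
The identity follows from $\Ai''(s)=s\Ai(s)$. The function $\Ai$ is entire of
order $3/2$, and its zeros $-\alpha=a_1>a_2>\cdots$ are real and
simple~\cite[Chapter~9]{DLMF}. Hadamard's factorization gives
$w'(s)=\sum_{n\geq1}(s-a_n)^{-2}$. The sum over $n\geq2$ decreases on
$[-\alpha,\infty)$. Its value at $-\alpha$ is $\alpha/3$, because
$\Ai(-\alpha+\delta)=\Ai'(-\alpha)\bigl(\delta-\alpha\delta^3/6+O(\delta^4)\bigr)$.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{prop:section}
Let $\Omega\in\mathcal C_d$ and $\lambda\geq\lambda_1(\Omega)$, and put
$\eps=\Lambda_k^{k/2}/(V\lambda^{d/2})$. Let $e$ be a unit vector and
$\sigma^2=e^TCe$. There is $t\in(0,1/2]$ such that
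\begin{equation}\label{eq:direction}
 \frac{\kappa_d\,\sigma^2}{V^2\lambda^k}\leq1-\frac{2k}{d}\,t(1-t).
\end{equation}
Moreover, if
\begin{equation}\label{eq:small}
 \frac\alpha3\left(\frac{4\eps}{d}\right)^{2/3}\leq\frac1k,
\end{equation}
then either $t=1/2$ or
\begin{equation}\label{eq:quantile}
 t\geq\alpha\left(\frac{d(1-t)}2\right)^{1/3}\eps^{2/3}-\sqrt k\,\eps.
\end{equation}
\end{proposition}

Since $\eps\leq\eps(\Omega)$, the bounds \eqref{eq:epsmax} show that
\eqref{eq:small} always holds for $d=2$ and $d=3$.

\begin{proof}
Scale so that $V=1$. Let $x$ be the coordinate along $e$, and let $f(x)$,
$x_0<x<x_1$, be the volume of the perpendicular section. We keep the notation
$F,J,G$ of Lemma~\ref{lem:variance}. Set
\[
 U=\Lambda_kf^{-2/k},\qquad h=(\Lambda_k/\lambda)^{k/2}=\eps\sqrt\lambda,
\]
so that $U<\lambda$ exactly where $f>h$.

\smallskip
\emph{Reduction to one variable.}
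Let $u$ be the first eigenfunction, with $\int u^2=1$. The Faber--Krahn
inequality on each section shows that the transverse part of
$\int|\nabla u|^2$ is at least $\int Uu^2$. If $W$ is Lipschitz on $[x_0,x_1]$,
then
\[
 0<\int_\Omega(u_x+Wu)^2=\int_\Omega u_x^2+\int_\Omega(W^2-W')u^2.
\]
The inequality is strict, since otherwise the zero extension of $e^{\int W}u$
would be independent of $x$. Therefore
\begin{equation}\label{eq:riccati}
 \lambda>\int_\Omega\bigl(W'-W^2+U\bigr)u^2.
\end{equation}

\smallskip
\emph{Choice of the section.}
Taking $W=0$ shows that the interval $\{f>h\}$ is nonempty. If $J(1/2)\geq h$,
put $t=1/2$. Otherwise we may assume, after a reflection, that this interval
lies to the left of the median. Let $b$ be its right endpoint and put $t=F(b)$.
Then $f(b)=h$ and $0<t<1/2$. In both cases $J(t)\geq h$, and
\eqref{eq:variance} gives \eqref{eq:direction}. It remains to prove
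\eqref{eq:quantile} in the second case, assuming \eqref{eq:small}.

\smallskip
\emph{A supporting line.}
The function $U$ is convex because $f^{1/k}$ is concave. The function
$U\circ F^{-1}=\Lambda_kG^{-2/d}$ is convex because $G$ is concave. Let $\gamma$
be the right derivative of $U$ at $b$. It is positive, since $U(b)=\lambda$ and
$U<\lambda$ just to the left of $b$. The right derivative of $U\circ F^{-1}$ at
$t$ is $\gamma/h$. Define
\[
 z(x)=\begin{cases}(F(x)-t)/h,&x\leq b,\\ x-b,&x\geq b.\end{cases}
\]
The two convexity properties give
\begin{equation}\label{eq:support}
 U\geq\lambda+\gamma z\qquad\text{on }(x_0,x_1).
\end{equation}
As $G$ is concave and positive, $-G'_+(t)\leq G(t)/(1-t)$. Hence
\begin{equation}\label{eq:slope}
 \gamma=-\frac{2\lambda h}{d}\,\frac{G'_+(t)}{G(t)}
 \leq\frac{2\eps\lambda^{3/2}}{d(1-t)}.
\end{equation}
Since $t<1/2$, \eqref{eq:small} now gives $\alpha\gamma^{2/3}/3\leq\lambda/k$.

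\smallskip
\emph{The comparison function.}
Put $\ell=\alpha\gamma^{-1/3}$ and $Y(z)=\gamma^{1/3}w(\gamma^{1/3}z)$ for
$z>-\ell$. By Lemma~\ref{lem:airy},
\[
 Y'=Y^2-\gamma z,\qquad 0<Y'\leq(z+\ell)^{-2}+\lambda/k.
\]
Suppose that $t/h\leq\ell-\sqrt{k/\lambda}$. Then
$z(x)+\ell\geq\sqrt{k/\lambda}$ on $[x_0,x_1]$. Thus $W=Y\circ z$ is Lipschitz
and $p:=kY'(z)/(2\lambda)$ lies in $(0,1]$.

For $x>b$, \eqref{eq:support} gives $W'-W^2+U=U-\gamma z\geq\lambda$. For $x<b$
we have $z<0$ and $z'=f/h$. Since $U/\lambda=(z')^{-2/k}\geq1-\frac2k(z'-1)$,
\[
 z'\geq1-\frac{k}{2\lambda}(U-\lambda).
\]
Using \eqref{eq:support} again, we find
\[
 W'-W^2+U-\lambda\geq Y'-Y^2+(1-p)(U-\lambda)
 \geq-\gamma z+(1-p)\gamma z\geq0.
\]
This contradicts \eqref{eq:riccati}. Hence
$t>h\ell-h\sqrt{k/\lambda}=\alpha\eps\sqrt\lambda\,\gamma^{-1/3}-\sqrt k\,\eps$,
and \eqref{eq:slope} yields \eqref{eq:quantile}.
\end{proof}

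\section{The two-term lower bounds}

Let $s_1\geq\cdots\geq s_d$ be the eigenvalues of $C$, and put
\begin{equation}\label{eq:nu}
 \nu_i=\frac{\kappa_d\,s_i}{V^2\lambda_1^k},\qquad\text{so that}\qquad
 \nu_1+\cdots+\nu_d=\frac{\kappa_d}{Q_d}.
\end{equation}
In this section we apply Proposition~\ref{prop:section} with $\lambda=\lambda_1$
and with $e$ an eigenvector for $s_1$.

\begin{proof}[Proof of the inequalities in Theorem~\ref{thm:plane}]
Write $y=\eps^{1/3}$, so that $y<0.56$ by \eqref{eq:epsmax}. We claim that
\begin{equation}\label{eq:claim}
 t(1-t)\geq\alpha y^2-(\alpha+1)y^3.
\end{equation}
If $t\leq3y/4$, then $t<1/2$. Multiply \eqref{eq:quantile} by $1-t$ and use
$(1-t)^{4/3}\geq1-4t/3\geq1-y$ to get \eqref{eq:claim}. If $3y/4<t\leq1/2$, then
$t(1-t)\geq\frac34y-\frac9{16}y^2$. In this case \eqref{eq:claim} holds because
the quadratic $\frac34-(\alpha+\frac9{16})y+(\alpha+1)y^2$ has negative
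discriminant.

Put $\phi=1-t(1-t)\geq3/4$. We have $\nu_2\leq\nu_1\leq\phi$ by
\eqref{eq:direction}, and $\nu_1\nu_2\leq3\pi^2\eps^2/16$ by \eqref{eq:CCG}.
Expanding $(\phi-\nu_1)(\phi-\nu_2)\geq0$ gives
\[
 \nu_1+\nu_2\leq\phi+\frac{\nu_1\nu_2}{\phi}
 \leq1-\alpha\eps^{2/3}+\Bigl(\alpha+1+\frac{\pi^2\eps}{4}\Bigr)\eps.
\]
The last bracket is less than $3.8$, which proves the first inequality in
\eqref{eq:plane}. The second follows from $4y<2.24<\alpha$.
\end{proof}

\begin{proof}[Proof of the inequality in Theorem~\ref{thm:general}]
Scale so that $V=1$. All implied constants depend only on $d$. By
\eqref{eq:direction} we always have $\sum\nu_i\leq d$. After enlarging $M_d$, we
may therefore assume that $\eps$ is as small as we wish. In particular, we
assume \eqref{eq:small} and $E:=\alpha(d/2)^{1/3}\eps^{2/3}<1/2$.

If $t\geq E$, then $t(1-t)\geq E-E^2$. If $t<E$, then \eqref{eq:quantile} gives
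$t(1-t)\geq E(1-E)^{4/3}-\sqrt k\,\eps$. In either case
\begin{equation}\label{eq:nu1}
 \nu_1\leq1-\frac{2k}dE+O(\eps)=1-k\alpha(2\eps/d)^{2/3}+O(\eps).
\end{equation}

The left inclusion in \eqref{eq:KLS} gives $s_1\cdots s_d=O(1)$. The right one
puts $\Omega$ in a slab of width $O(\sqrt{s_i})$, so $1/s_i=O(\lambda_1)$ for
every $i$. Hence $s_1s_2=O(\lambda_1^{d-2})$ and
$\nu_1\nu_2=O(\lambda_1^{-d})=O(\eps^2)$. If $\nu_1\geq1/(2d)$, then
$\nu_2+\cdots+\nu_d=O(\eps^2)$, and \eqref{eq:general} follows from
\eqref{eq:nu1}. Otherwise $\sum\nu_i\leq1/2$, and \eqref{eq:general} holds
because $\eps$ is small.
\end{proof}

\subsection{Optimality of both terms}

The following proposition completes the proofs of Theorems~\ref{thm:plane}
and~\ref{thm:general}. For $d=2$ the cones are acute isosceles triangles, whose
eigenvalue expansion is due to Freitas~\cite{Freitas}.

\begin{proposition}\label{prop:cones}
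Let $K_L=\{(x,y)\in\R\times\R^k:0<x<L,\ |y|<1-x/L\}$. As $L\to\infty$, we have
$\eps=\eps(K_L)\to0$ and
\[
 \frac{\kappa_d}{Q_d(K_L)}=1-k\alpha\left(\frac{2\eps}d\right)^{2/3}+O(\eps).
\]
\end{proposition}
\begin{proof}
Let $\mu=\lambda_1(\B^k)$, with normalized eigenfunction $\varphi$. Integration
over sections gives
\[
 V=\frac{\omega_kL}{d},\qquad \frac IV=\frac{d\,L^2}{(d+1)^2(d+2)}+O(1).
\]
Thus $\kappa_dI/V^3=\mu^k(1+O(L^{-2}))$. Comparison with a cylinder gives
$\lambda_1\geq\mu$.

Put $r=1-x/L$ and $u=\psi(x)r^{-k/2}\varphi(y/r)$, where $\psi(0)=0$ and $\psi$
vanishes for $x\geq L/2$. The factor $r^{-k/2}\varphi(y/r)$ has norm one on
every section, so no cross term arises and the Rayleigh quotient of $u$ is
\[
 \frac{\int\bigl(\psi'^2+(\mu+\beta L^{-2})r^{-2}\psi^2\bigr)\dd x}{\int\psi^2\dd x},
 \qquad \beta=\int_{\B^k}\Bigl(\frac k2\varphi+y\cdot\nabla\varphi\Bigr)^2\dd y.
\]
With $\gamma=2\mu/L$, we have $\mu r^{-2}=\mu+\gamma x+O(x^2/L^2)$ on $[0,L/2]$.
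The function $\psi_0(x)=\Ai(\gamma^{1/3}x-\alpha)$ vanishes at $0$, solves
$-\psi_0''+\gamma x\psi_0=\alpha\gamma^{2/3}\psi_0$, and decays exponentially on
the scale $L^{1/3}$. Taking for $\psi$ a smooth cutoff of $\psi_0$ between $L/4$
and $L/2$, we obtain
\[
 \mu\leq\lambda_1(K_L)\leq
 \mu\Bigl(1+\alpha\Bigl(\frac{2}{L\sqrt\mu}\Bigr)^{2/3}+O(L^{-4/3})\Bigr).
\]
By \eqref{eq:constants}, $2\eps/d=2(L\sqrt\mu)^{-1}(1+O(L^{-2/3}))$. Therefore
\[
 \frac{\kappa_d}{Q_d(K_L)}=\Bigl(\frac\mu{\lambda_1}\Bigr)^k\bigl(1+O(L^{-2})\bigr)
 \geq1-k\alpha\Bigl(\frac{2\eps}d\Bigr)^{2/3}-O(\eps^{4/3}).
\]
The opposite bound is \eqref{eq:general}.
\end{proof}

\section{The infimum in higher dimensions}

In $\R^3$ we must show that $\nu_1+\nu_2+\nu_3<1$. We first bound the product of
these numbers and then their sums in pairs.

\begin{lemma}\label{lem:product}
For $\Omega\in\mathcal C_3$ we have $\det C<V^2/140$ and
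$\nu_1\nu_2\nu_3<1.21\,\eps^2$.
\end{lemma}
\begin{proof}
The ratio $V^2/\det C$ is affine invariant, so let $c=0$ and let $C$ be the
identity. Write $r$ for the radial function of $\Omega$ and $\langle\cdot\rangle$
for the mean over the unit sphere. Then $V=\frac{4\pi}3\langle r^3\rangle$, and
$I=3V$ means that $\langle r^5\rangle=5\langle r^3\rangle$. By \eqref{eq:KLS},
$a\leq r\leq3a$ with $a^2=5/3$. Since $r^5$ is a convex function of $r^3$,
\[
 r^5\leq a^5+\frac{121}{13}a^2(r^3-a^3).
\]
Averaging gives $\langle r^3\rangle\geq\frac{54}{41}a^3$, and hence $V^2>140$.

For general $\Omega$, \eqref{eq:nu} and \eqref{eq:epsmax} now give
\[
 \nu_1\nu_2\nu_3=\Bigl(\frac{80}{27}\Bigr)^3\pi^2j_{0,1}^4\,\frac{\det C}{V^2}\,\eps^4
 <\frac{8590\cdot0.14^2}{140}\,\eps^2<1.21\,\eps^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pairs}
For $\Omega\in\mathcal C_3$ and $i\neq l$, we have $\nu_i+\nu_l\leq1-\frac32\eps$.
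\end{lemma}
\begin{proof}
Scale so that $V=1$, and use the principal axes of $C$ as coordinates. Let $u$
be the normalized first eigenfunction and $m_i=\int u_{x_i}^2>0$, so that
$m_1+m_2+m_3=\lambda_1$. Put $\theta=\eps/7<0.02$.

Let $\{i,l,n\}=\{1,2,3\}$. Stretch $\Omega$ by the factors
$\sqrt{m_i/(2\theta)}$, $\sqrt{m_l}$, $\sqrt{m_n}$ along the corresponding axes.
The image has squared volume $m_1m_2m_3/(2\theta)$ and variance
$s_im_i/(2\theta)$ along the $i$th axis. Transplanting $u$ shows that its first
eigenvalue is at most $2+2\theta$. Apply Proposition~\ref{prop:section} to the
image, in that direction, with $\lambda=2+2\theta$. Then
\begin{equation}\label{eq:stretch}
 \nu_i\leq\frac{4m_lm_n}{\lambda_1^2}(1+\theta)^2\Bigl(1-\frac43t(1-t)\Bigr).
\end{equation}
The parameter of the proposition is a number $\tilde\eps<0.14$. Since
$m_1m_2m_3\leq\lambda_1^3/27$, it satisfies
\[
 \tilde\eps^{\,2}=\frac{\theta\Lambda_2^2}{4(1+\theta)^3m_1m_2m_3}
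 \geq\frac{27\,\theta\,\eps^2}{4(1+\theta)^3}>(0.96\,\eps)^3.
\]

We claim that $t\geq1.8\,\eps$. If not, then $t<0.252$, and \eqref{eq:quantile}
gives $t\geq g(\tilde\eps^{1/3})$, where $g(y)=2.42y^2-\sqrt2\,y^3$. The function
$g$ increases on $[0,1]$, and $\sqrt{2\cdot0.96\,\eps}<0.52$. Thus
\[
 t\geq g\bigl(\sqrt{0.96\,\eps}\bigr)\geq0.96\,(2.42-0.52)\,\eps>1.8\,\eps,
\]
a contradiction.

As $t\leq1/2$, the claim gives
$\frac43t(1-t)\geq2.4\,\eps\,(1-0.252)>1.79\,\eps$. Also
$(1+\theta)^2\leq1+0.29\,\eps$. Hence \eqref{eq:stretch} yields
$\nu_i\leq4m_lm_n\lambda_1^{-2}(1-\frac32\eps)$. Add the same bound with $i$ and
$l$ interchanged, and use $4m_n(m_i+m_l)\leq\lambda_1^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inf}]
Let $d=3$ and suppose that $\nu_1+\nu_2+\nu_3\geq1$. By Lemma~\ref{lem:pairs},
each $\nu_i$ is at least $\beta:=\frac32\eps<0.21$. Expanding the product about
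$(\beta,\beta,\beta)$ gives
\[
 \nu_1\nu_2\nu_3\geq\beta^3+\beta^2\sum_i(\nu_i-\beta)
 \geq\beta^2(1-2\beta)>1.3\,\eps^2.
\]
This contradicts Lemma~\ref{lem:product} and proves \eqref{eq:three}. The
constant is optimal by Proposition~\ref{prop:cones}.

For the unit ball in $\R^d$,
\[
 \frac{Q_d(\B^d)}{\kappa_d}
 =\left(\frac{j_{(d-2)/2,1}}{j_{(d-3)/2,1}}\right)^{2(d-1)}
  \left(\frac{\omega_d}{\omega_{d-1}}\right)^2\frac{d^2}{(d+1)^2}.
\]
The expansion $j_{\nu,1}=\nu+1.8557\ldots\nu^{1/3}+O(\nu^{-1/3})$
\cite[Section~10.21]{DLMF} shows that the first factor tends to $e^2$. The second
is asymptotic to $2\pi/d$. Hence $\inf Q_d<\kappa_d$ for all large $d$.

Fix such a $d$ and take a minimizing sequence with $V=1$ and $c=0$. By
\eqref{eq:general}, $\eps$ stays away from zero, so $\lambda_1$ is bounded. Then
$C$ is bounded by \eqref{eq:direction}, and the domains lie in a fixed ball by
\eqref{eq:KLS}. Blaschke's theorem gives a limit body of volume one, whose
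interior is a minimizer by continuity.
\end{proof}

\section{Open problem}

Theorem~\ref{thm:max} settles the existence part of Ji's problem and confines
the maximum to the interval \eqref{eq:window}. Its exact value and the shape of
the maximizers remain unknown. At the lower end, $\inf Q_d=\kappa_d$ for $d=2$
and $d=3$, while this equality fails for large $d$.

\begin{openproblem}
Is $Q$ maximized on $\mathcal C_2$ by an equilateral triangle with truncated
corners? What is the smallest $d$ for which $\inf_{\mathcal C_d}Q_d<\kappa_d$?
\end{openproblem}

\end{document}
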